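\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}

\title{New Bounds in the Sum-Difference Problem of\\ Gyarmati, Hennecart and Ruzsa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use subsets of minimal growth to show that $|A-B|\le |A+B|^{22/15}$ for finite sets in any Abelian group, so that the classical exponent $3/2$ is not optimal. We then prove that the best exponent $\gamma$ for sets of integers determines the constant $\theta$ of Gyarmati, Hennecart and Ruzsa, which governs the case $|A+B|=O(|A|)$: one has $\theta=2-1/\gamma$. Together with a new construction this gives $1.214<\theta\le 29/22$, improving both the lower bound and the upper bound $4/3$. We also show that the exponent $3$ in Ruzsa's sum-difference inequality cannot be lowered.
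\end{abstract}

\section{Introduction}\label{sec:intro}

Comparing the number of differences with the number of sums is one of the oldest problems about the cardinality of sumsets. Throughout this note all sets are finite and non-empty, $kB$ is the $k$-fold sumset $B+\dots+B$, and $0B=\{0\}$. For two different sets the basic estimate is due to Ruzsa \cite{Ruzsa1996,Ruzsa2009}.

\begin{theorem}[Ruzsa]\label{thm:ruzsa}
Let $A$ and $B$ be sets in an Abelian group. Then
$$|A-B|\le \frac{|A+B|^3}{|A|\,|B|}.$$
Since $|A-B|\le|A|\,|B|$, it follows that $|A-B|\le|A+B|^{3/2}$.
\end{theorem}

Let $\gamma$ be the least real number such that $|A-B|\le|A+B|^{\gamma}$ for all sets of integers $A$ and $B$. By Theorem \ref{thm:ruzsa} we have $\gamma\le 3/2$. When $A=B$ one may use the exponent $4/3$, as Freiman and Pigarev showed \cite{FP}. In the opposite direction Hennecart, Robert and Yudin \cite{HRY} took $A=B$ to be the set of lattice points in a simplex and obtained
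$$\gamma\ge\frac{\log(1+\sqrt2)}{\log 2}=1.27155\ldots.$$

Gyarmati, Hennecart and Ruzsa \cite{GHR} asked how large $A-B$ can be under the hypothesis of Pl\"unnecke's theorem, namely $|A+B|\le K|A|$. For $K>1$ let $\theta(K)$ be the supremum of the numbers $\theta$ for which there are sets of integers $A$ and $B$, with $|A|$ arbitrarily large, such that
$$|A+B|\le K|A|\qquad\text{and}\qquad|A-B|\ge|A+B|^{\theta}.$$

\begin{theorem}[Gyarmati, Hennecart and Ruzsa]\label{thm:ghr}
For every $K>1$ we have $1.1446\le\theta(K)\le 4/3$.
\end{theorem}

The lower bound has recently become a test case for computer search. It was raised to $1.1584$ in \cite{AlphaEvolve} (see also \cite{GGTW}), to $1.173050$ by Gerbicz \cite{Gerbicz} and to $1.173077$ by Zheng \cite{Zheng}. Later refinements are collected in \cite{List}, and those known to us remain below $1.2$. We know of no improvement to the upper bounds $3/2$ and $4/3$.

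In this note we show that neither upper bound is optimal, and that the two problems are in fact the same. The main tool is Petridis's method of passing to a subset of minimal growth \cite{Petridis}, which we recall in Section \ref{sec:minimal}. In Section \ref{sec:upper} we apply it at two levels, first inside $A$ and $B$ and then inside $2A$ and $2B$, to prove the following.

\begin{theorem}\label{thm:upper}
Let $A$ and $B$ be sets in an Abelian group. Then
$$|A-B|\le|A+B|^{22/15}.$$
\end{theorem}

In Section \ref{sec:equivalence} we express the constant of Gyarmati, Hennecart and Ruzsa in terms of $\gamma$. In particular it does not depend on $K$.

\begin{theorem}\label{thm:equivalence}
For every $K>1$ we have $\theta(K)=2-1/\gamma$.
\end{theorem}

Under this correspondence the bound $3/2$ becomes the bound $4/3$. The simplices of \cite{HRY} already give $\theta(K)>1.2135$. In Section \ref{sec:examples} we show that simplices are not extremal, even when $A=B$.

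\begin{theorem}\label{thm:lower}
There is a set of integers $A$ such that $|A-A|>|A+A|^{1.2723}$.
\end{theorem}

The three theorems combine to improve both halves of Theorem \ref{thm:ghr}.

\begin{corollary}\label{cor:main}
We have $1.2723<\gamma\le 22/15$, and for every $K>1$
$$1.214<\theta(K)\le\frac{29}{22}=1.3181\ldots.$$
\end{corollary}

We do not determine the exact value of $\gamma$, or equivalently of $\theta(K)$. That problem remains open.

One might hope to explain Theorem \ref{thm:upper} by an improvement of the first inequality of Theorem \ref{thm:ruzsa}. With $K=|A+B|/\sqrt{|A||B|}$ that inequality reads $|A-B|\le K^3\sqrt{|A||B|}$. When $A=B$ the exponent $3$ can be replaced by $2$. This is optimal, and Lin and Li \cite{LinLi} recently proved that $2$ is also optimal with the roles of sums and differences reversed. Our last result, also proved in Section \ref{sec:examples}, says that for two different sets no such improvement is possible.

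\begin{theorem}\label{thm:three}
There are sets of integers $A$ and $B$ for which $K=|A+B|/\sqrt{|A||B|}$ is arbitrarily large and
$$|A-B|\ge\frac{K^3}{7000}\sqrt{|A||B|}.$$
\end{theorem}

We use one standard remark repeatedly. If $A,B\subseteq\Z^n$ and $M$ is a large integer, then the map $x\mapsto\sum_i x_iM^i$ preserves the cardinalities of $A$, $B$, $A+B$ and $A-B$. So examples in $\Z^n$, and in particular Cartesian powers of sets of integers, can be realised in $\Z$.

\section{Subsets of Minimal Growth}\label{sec:minimal}

We need two known inequalities. The first is Proposition 2.1 of \cite{Petridis}, written additively.

\begin{proposition}[Petridis]\label{prop:petridis}
Let $X$ and $B$ be sets in an Abelian group. Suppose that
$$\frac{|X+B|}{|X|}\le\frac{|X'+B|}{|X'|}$$
for all non-empty $X'\subseteq X$. Then every set $C$ satisfies
$$|X+B+C|\le\frac{|X+B|}{|X|}\,|X+C|.$$
\end{proposition}

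The second is the triangle inequality of \cite{Ruzsa1978}.

\begin{lemma}[Ruzsa]\label{lem:triangle}
Let $U$, $V$ and $Z$ be sets in an Abelian group. Then
$$|Z|\,|U-V|\le|U+Z|\,|V+Z|.$$
\end{lemma}

As in \cite{Petridis}, these yield the Pl\"unnecke-Ruzsa inequalities.

\begin{corollary}\label{cor:plunnecke}
Let $U$ and $B$ be sets in an Abelian group with $|U+B|\le K|U|$. Then there is a non-empty $X\subseteq U$ such that $|X+kB|\le K^k|X|$ for all $k\ge0$. Moreover, for all $k,l\ge 0$,
$$|kB-lB|\le K^{k+l}|U|.$$
\end{corollary}

\begin{proof}
Among the non-empty subsets of $U$ choose $X$ to minimise $|X+B|/|X|$. The minimum is at most $K$. Proposition \ref{prop:petridis} with $C=(k-1)B$ gives the first claim by induction on $k$. Lemma \ref{lem:triangle} with $Z=X$ then gives $|kB-lB|\le K^{k+l}|X|$.
\end{proof}

A single subset of minimal growth is not enough for our purposes, because it may account for very few of the differences. We therefore remove such subsets one after the other until nothing is left. This is the usual way of obtaining Pl\"unnecke's inequality for large subsets (see \cite{Ruzsa2009}).

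\begin{lemma}\label{lem:partition}
Let $A$ and $B$ be sets in an Abelian group and let $s=|A+B|$. Then $A$ can be partitioned into at most $1+\log_2 s$ non-empty parts, each part $A'$ satisfying
$$|A'+2B|\le\frac{4s^2}{|A'|}.$$
\end{lemma}

\begin{proof}
Put $A_0=A$. If $A_i$ is non-empty, then $|A_i+B|\le s$, so Corollary \ref{cor:plunnecke} provides a non-empty $X_i\subseteq A_i$ with
\begin{equation}\label{eq:piece}
|X_i+2B|\le\left(\frac{s}{|A_i|}\right)^2|X_i|.
\end{equation}
We set $A_{i+1}=A_i\setminus X_i$ and continue. The sets $X_i$ partition $A$.

For $j\ge0$ let $A^{(j)}$ be the union of those $X_i$ for which $2^j\le|A_i|<2^{j+1}$. Since $|A|\le s$, at most $1+\log_2s$ of these unions are non-empty. A non-empty $A^{(j)}$ is contained in the first $A_i$ whose size lies in the given range, so $|A^{(j)}|<2^{j+1}$. Summing \eqref{eq:piece} gives
$$|A^{(j)}+2B|\le\frac{s^2}{4^j}\,|A^{(j)}|\le\frac{4s^2}{|A^{(j)}|}.\qedhere$$
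\end{proof}

\section{Two Arbitrary Sets: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let us first explain, ignoring constants, why the exponent $3/2$ cannot be attained. Equality in Theorem \ref{thm:ruzsa} would lead to sets with $|A|=|B|=n^3$, $|A+B|=n^4$ and $|A-B|=n^6$. The triangle inequality forces $2A$ and $2B$ to have size at least $n^5$. By Lemma \ref{lem:partition} we may suppose that $2A+B$ and $A+2B$ have size at most $n^5$. So $2A$ does not grow when $B$ is added to it. Passing to a subset of $2A$ of minimal growth shows that $|3B|\le n^5$. The triangle inequality with $Z=2B$ now gives $|A-B|\le n^5$, a contradiction.

The next proposition is the quantitative form of this argument.

\begin{proposition}\label{prop:regular}
Let $A$ and $B$ be sets in an Abelian group and let $s$ be a real number such that
$$|A+B|\le s,\qquad|A+2B|\le\frac{4s^2}{|A|},\qquad|2A+B|\le\frac{4s^2}{|B|}.$$
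Then $|A-B|^{15}\le4^8s^{22}$.
\end{proposition}

\begin{proof}
Write $a=|A|$, $b=|B|$ and $d=|A-B|$. We apply Lemma \ref{lem:triangle} with $U=A$ and $V=B$ three times. The choices $Z=A$ and $Z=B$ give
\begin{equation}\label{eq:doubles}
|2A|\ge\frac{ad}{s}\qquad\text{and}\qquad|2B|\ge\frac{bd}{s},
\end{equation}
and the choice $Z=2B$ gives
\begin{equation}\label{eq:third}
d\le\frac{|A+2B|\,|3B|}{|2B|}.
\end{equation}
To bound $|3B|$ we use Corollary \ref{cor:plunnecke} with $U=2A$, $k=3$ and $l=0$:
\begin{equation}\label{eq:triple}
|3B|\le\left(\frac{|2A+B|}{|2A|}\right)^3|2A|=\frac{|2A+B|^3}{|2A|^2}.
\end{equation}
We substitute \eqref{eq:triple} in \eqref{eq:third}, and then use the hypotheses together with \eqref{eq:doubles}. The result is
$$d\le\frac{|A+2B|\,|2A+B|^3}{|2A|^2\,|2B|}\le\frac{4^4s^8}{ab^3}\cdot\frac{s^3}{a^2b\,d^3}.$$
In other words $d^4a^3b^4\le4^4s^{11}$. The hypotheses and the value of $d$ are unchanged when $A$ and $B$ are exchanged, so also $d^4a^4b^3\le4^4s^{11}$. The product of these two inequalities is
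$$d^8(ab)^7\le4^8s^{22},$$
and the proposition follows because $ab\ge d$.
\end{proof}

The additional hypotheses are removed by Lemma \ref{lem:partition}, and the resulting losses by the tensor power trick.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $s=|A+B|$. We partition $A$ by Lemma \ref{lem:partition}, and we partition $B$ by the same lemma with the roles of the two sets exchanged. If $A'$ is a part of $A$ and $B'$ is a part of $B$, then $|A'+B'|\le s$ and
$$|A'+2B'|\le|A'+2B|\le\frac{4s^2}{|A'|},\qquad|2A'+B'|\le|2A+B'|\le\frac{4s^2}{|B'|}.$$
Proposition \ref{prop:regular} gives $|A'-B'|\le3s^{22/15}$. Summing over all pairs of parts we obtain
$$|A-B|\le3(1+\log_2s)^2s^{22/15}.$$
This holds in every Abelian group. Applied to the $n$-th Cartesian powers of $A$ and $B$ it becomes
$$|A-B|^n\le3(1+n\log_2s)^2s^{22n/15}.$$
We take $n$-th roots and let $n$ tend to infinity.
\end{proof}

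\section{Sets with Small Sumset: Proof of Theorem \ref{thm:equivalence}}\label{sec:equivalence}

We begin with the upper bound. The idea is to apply the inequality defining $\gamma$ only to the part of $A$ that lies in a translate of a suitable set $P$, and then to average over all translates.

\begin{lemma}\label{lem:local}
Let $A$, $B$ and $P$ be sets of integers. Then
$$|A-B|\le\frac{|P+B|}{|P|}\,|P-B|^{1-1/\gamma}\,|A+B|.$$
\end{lemma}

\begin{proof}
For $z\in\Z$ let $A_z=A\cap(z+P)$, which may be empty. Each element of $A$ belongs to $A_z$ for exactly $|P|$ values of $z$. Hence
\begin{equation}\label{eq:diffsum}
|P|\,|A-B|\le\sum_z|A_z-B|.
\end{equation}
On the other hand $A_z+B\subseteq(A+B)\cap(z+P+B)$, and so
\begin{equation}\label{eq:sumsum}
\sum_z|A_z+B|\le|A+B|\,|P+B|.
\end{equation}
Finally $|A_z-B|$ is at most $|A_z+B|^\gamma$ and also at most $|P-B|$. As $\gamma\ge1$, it follows that
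$$|A_z-B|=|A_z-B|^{1/\gamma}\,|A_z-B|^{1-1/\gamma}\le|A_z+B|\,|P-B|^{1-1/\gamma}.$$
We sum this over $z$ and use \eqref{eq:diffsum} and \eqref{eq:sumsum}.
\end{proof}

We need $P$ to grow slowly under addition of $B$, while $P-B$ is not much larger than $A$. Corollary \ref{cor:plunnecke} shows that an iterated sumset of $B$ has both properties.

\begin{proposition}\label{prop:thetaupper}
Let $A$ and $B$ be sets of integers with $|A+B|\le K|A|$. Then for every positive integer $N$
$$|A-B|\le K^{N+1}\,|A+B|^{2-1/\gamma+1/N}.$$
\end{proposition}

\begin{proof}
By Corollary \ref{cor:plunnecke}
$$\prod_{k=0}^{N-1}\frac{|(k+1)B|}{|kB|}=|NB|\le K^N|A|.$$
So there is $0\le k<N$ for which $P=kB$ satisfies $|P+B|/|P|\le K|A|^{1/N}$. The same corollary gives $|P-B|\le K^N|A|$. Lemma \ref{lem:local} now yields
$$|A-B|\le K|A|^{1/N}\,(K^N|A|)^{1-1/\gamma}\,|A+B|,$$
and it remains to use $K\ge1$ and $|A|\le|A+B|$.
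\end{proof}

The last two proofs work in any Abelian group if $\gamma$ is replaced by $22/15$. So the upper bound $29/22$ is not special to the integers.

For the lower bound we follow the construction of \cite{GHR}, in which $A$ consists of a long interval and many translates of a set with few sums and many differences. Its efficiency depends on the diameter of that set. Previous work controlled the diameter by encoding vectors as strings of digits. We use instead a random rounding map, an idea we take from Ruzsa \cite{Ruzsa2016}. It shows that the diameter never needs to exceed the number of differences.

\begin{lemma}\label{lem:rounding}
Let $U$ and $V$ be sets of integers with $|U+V|=s$ and $|U-V|=d$. Then there are sets $U',V'\subseteq\{0,\dots,d-1\}$ such that
$$|U'+V'|\le4s\qquad\text{and}\qquad|U'-V'|\ge d/5.$$
\end{lemma}

\begin{proof}
Choose $\xi\in[0,1)$ uniformly at random and define $\varphi(x)=\lfloor d\{\xi x\}\rfloor$, where $\{\cdot\}$ denotes the fractional part. Let $U'=\varphi(U)$ and $V'=\varphi(V)$. For all integers $u$ and $v$
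$$\varphi(u)+\varphi(v)-\varphi(u+v)\in\{-1,0,d-1,d\}.$$
Thus $|U'+V'|\le4s$ for every $\xi$.

For each $w\in U-V$ fix a representation $w=u_w-v_w$ and put $\psi(w)=\varphi(u_w)-\varphi(v_w)$. Modulo one, $\psi(w)/d$ differs from $\xi w$ by less than $1/d$. So if $w\ne w'$ and $\psi(w)=\psi(w')$, then $\xi(w-w')$ is within $2/d$ of an integer. This has probability at most $4/d$. The expected number of ordered pairs $(w,w')$ with $\psi(w)=\psi(w')$, including those with $w=w'$, is therefore at most $5d$. We fix $\xi$ for which there are at most $5d$ such pairs. By the Cauchy-Schwarz inequality $\psi$ takes at least $d^2/(5d)$ values, all of which lie in $U'-V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Letting $N$ be large in Proposition \ref{prop:thetaupper} shows that $\theta(K)\le2-1/\gamma$.

For the converse recall that $\gamma>1$ and let $1<\gamma'<\gamma$. There are sets of integers $U$ and $V$ for which $s=|U+V|\ge2$ and $d=|U-V|$ satisfy $d\ge s^{\gamma'}$. By taking Cartesian powers we can make $d$ arbitrarily large. Let $U'$ and $V'$ be given by Lemma \ref{lem:rounding} and put
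$$m=\left\lceil\frac ds\right\rceil,\qquad L=d+\left\lceil\frac{9d}{K-1}\right\rceil.$$
We define
$$A=\{1,\dots,L\}\cup\bigcup_{i=1}^m(2id+U')\qquad\text{and}\qquad B=V'.$$
Since $ms\le d+s\le2d$, we have
$$|A+B|\le L+d+4ms\le L+9d\le KL\le K|A|.$$
The set $U'-V'$ lies in the open interval $(-d,d)$, so its translates by the numbers $2id$ are disjoint. Hence
$$|A-B|\ge\frac{md}5\ge\frac{d^2}{5s}\ge\frac15\,d^{\,2-1/\gamma'}.$$
As $|A|\ge d$ and $|A+B|=O_K(d)$, it follows that $\theta(K)\ge2-1/\gamma'$. We finish by letting $\gamma'$ tend to $\gamma$.
\end{proof}

\section{Sets with Many Differences}\label{sec:examples}

The simplices of \cite{HRY} consist of the vectors of non-negative integers whose coordinate sum is bounded. To prove Theorem \ref{thm:lower} we restrict the coordinates to a numerical semigroup. Each gap of the semigroup is then lost as a sum, but it is still available as a difference of two larger elements. We recall numerical semigroups being used as sets of digits in the computer searches for $\theta(K)$ collected in \cite{List}.

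\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Sigma$ be the semigroup generated by $4$ and $5$, with $0$ included. It contains every non-negative integer except $1,2,3,6,7$ and $11$. For each $w\in\Z$ we choose $x(w),y(w)\in\Sigma$ with $w=x(w)-y(w)$. If $w\in\Sigma$ we take $x(w)=w$ and $y(w)=0$. For the six gaps we use
$$1=5-4,\quad2=10-8,\quad3=8-5,\quad6=10-4,\quad7=12-5,\quad11=15-4.$$
For $w<0$ we set $x(w)=y(-w)$ and $y(w)=x(-w)$. Write $\|w\|=x(w)+y(w)$, and for $0<z<1$ define
\begin{align*}
F(z)&=\sum_{x\in\Sigma}z^x=1+z^4+z^5+z^8+z^9+z^{10}+\frac{z^{12}}{1-z},\\
G(z)&=\sum_{w\in\Z}z^{\|w\|}=2F(z)-1+2\left(z^9+z^{13}+z^{14}+z^{17}+z^{18}+z^{19}\right).
\end{align*}
We take $u=0.85$ and $v=0.8132$. Direct evaluation gives
$$F(u)=3.61497\ldots,\qquad F(v)=2.71385\ldots,\qquad G(v)=5.13256\ldots,$$
and consequently
\begin{equation}\label{eq:numerics}
\frac{\log G(v)}{\log F(u)}=1.2727\ldots>1.2723,\qquad\frac{\log(1/v)}{\log(1/u)}=1.27233\ldots>1.2723.
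\end{equation}

Let $W_1,\dots,W_n$ be independent random integers, each equal to $w$ with probability $v^{\|w\|}/G(v)$, and let $\mu$ be the expectation of $\|W_1\|$. By symmetry $x(W_1)$ and $y(W_1)$ both have expectation $\mu/2$. Fix $\varepsilon>0$ and let
$$A=\left\{(x_1,\dots,x_n)\in\Sigma^n:\ x_1+\dots+x_n\le\tfrac12(\mu+\varepsilon)n\right\}.$$
Every element of $A+A$ lies in $\Sigma^n$ and has coordinate sum at most $(\mu+\varepsilon)n$. Therefore
\begin{equation}\label{eq:fewsums}
|A+A|\le u^{-(\mu+\varepsilon)n}F(u)^n.
\end{equation}
For large $n$, the law of large numbers shows that with probability at least $1/2$ we have simultaneously
$$\sum_ix(W_i)\le\tfrac12(\mu+\varepsilon)n,\qquad\sum_iy(W_i)\le\tfrac12(\mu+\varepsilon)n,\qquad\sum_i\|W_i\|\ge(\mu-\varepsilon)n.$$
A value of $(W_1,\dots,W_n)$ with these properties belongs to $A-A$ by the first two inequalities. By the third it occurs with probability at most $v^{(\mu-\varepsilon)n}G(v)^{-n}$. Hence
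\begin{equation}\label{eq:manydiffs}
|A-A|\ge\tfrac12\,v^{-(\mu-\varepsilon)n}G(v)^n.
\end{equation}
It follows from \eqref{eq:numerics} that
$$\frac{\log G(v)+\mu\log(1/v)}{\log F(u)+\mu\log(1/u)}>1.2723.$$
So \eqref{eq:fewsums} and \eqref{eq:manydiffs} give $|A-A|>|A+A|^{1.2723}$ when $\varepsilon$ is small and $n$ is large. Finally we transfer $A$ from $\Z^n$ to $\Z$.
\end{proof}

Corollary \ref{cor:main} is now immediate, since $2-1/1.2723>1.214$ and $2-15/22=29/22$.

It remains to prove Theorem \ref{thm:three}. As in \cite{GHR}, each set is the union of a structured part, which determines its size, and a sparse part, which produces the differences. The extra factor of $K$ comes from giving $A$ and $B$ different structured parts.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $m$ be a positive integer. Since $\gamma>1$, Cartesian powers provide pairs of sets whose difference set is larger than their sumset by an arbitrarily large factor. Lemma \ref{lem:rounding} then gives an integer $q$ and subsets $U$ and $V$ of $I=\{0,\dots,q-1\}$ such that
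$$|U+V|\le q/m^2\qquad\text{and}\qquad|U-V|\ge q/5.$$
In particular $|U|,|V|\le q/m^2$. Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$ and let $L_i=\{0,e_i,\dots,(m-1)e_i\}$. In $\Z\times\Z^4$ we define
$$A=(I\times L_1)\cup\bigl(U\times(L_2+L_3)\bigr),\qquad B=(I\times L_2)\cup\bigl(V\times(L_1+L_4)\bigr).$$
Both sets have size between $qm$ and $2qm$. The sumset $A+B$ is the union of the four sets
\begin{gather*}
(I+I)\times(L_1+L_2),\qquad(I+V)\times(L_1+L_1+L_4),\\
(U+I)\times(L_2+L_2+L_3),\qquad(U+V)\times(L_1+L_2+L_3+L_4),
\end{gather*}
whose sizes are at most $2qm^2$, $4qm^2$, $4qm^2$ and $qm^2$ respectively. The first has size at least $qm^2$. Thus $qm^2\le|A+B|\le11qm^2$, and so $K\ge m/2$.

The difference set contains $(U-V)\times(L_2+L_3-L_1-L_4)$, which has at least $qm^4/5$ elements. Therefore
$$K^3\sqrt{|A||B|}=\frac{|A+B|^3}{|A|\,|B|}\le11^3qm^4\le6655\,|A-B|.$$
We transfer $A$ and $B$ to $\Z$ and let $m$ be large.
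\end{proof}

\end{document}
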